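\documentclass[a4paper,onecolumn,aps,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}{\mathbb{E}\,}
\newcommand{\pr}{\mathbb{P}}

\begin{document}

\title{Exact Laws of Anomalous Quantum Diffusion in Chains with Fractal Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spreading of wave packets is studied analytically in a tight-binding chain whose identical impurities are separated by independent distances with distribution $P(\ell)\propto\ell^{-\alpha}$, $\alpha>1$. In almost every sample the width of the packet grows at most as a power of $\ln t$. The ensemble-averaged second moment nevertheless grows as $t^{4-\alpha}$ for $2<\alpha<4$ if the packet starts at a generic site, and as $t^{3-\alpha}\ln t$ for $1<\alpha<3$ if it starts at an impurity. The logarithm is due to tunneling. We prove these laws for every nonzero impurity strength, together with their exact amplitudes and the limiting shapes of the wave fronts.
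\end{abstract}

\maketitle

\section{Introduction}

Anomalous carrier diffusion in tilted quantum wells~\cite{monte} has been attributed to the fractal roughness of their interfaces. To test this mechanism in a quantum setting, Wells, d'Albuquerque e Castro and de Queiroz~\cite{wells} introduced the \emph{fractal binary model}, a chain in which the distances between impurities have a distribution $P(\ell)\sim\ell^{-\alpha}$. Simulations on $10^4$ sites gave an averaged variance $\sim t^{2\beta}$, with $2\beta=1.82$, $1.30$ and $1.04$ for $\alpha=1.5$, $2$ and $2.5$, and saturation for $\alpha=3.5$. Those authors ascribed the growth to samples containing nearly pure regions, and regarded it as an apparent regime of finite systems.

Later work on related wave problems has dealt mainly with conductance statistics~\cite{fg}, and with localization lengths and energy profiles in harmonic chains~\cite{zlw,sep}. Pure point spectrum has been proved for a continuum model whose heavy-tailed spacings have a density~\cite{cms}, and for independent heavy-tailed site energies~\cite{hurtado}. Such results do not determine the dynamics. Exact transport exponents are known for random polymer~\cite{dwp,jss} and mosaic~\cite{nx} models, where they come from special energies at which the localization length diverges. To our knowledge none has been derived for the fractal model.

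More is known about its classical counterpart, the L\'evy--Lorentz gas. Barkai, Fleurov and Klafter~\cite{bfk} stressed the role of the starting point, and obtained a lower bound of order $t^{4-\alpha}$ for a generic start. For a start at a scatterer, the anomalous moments come from a single long gap in which the particle bounces. This was proposed in Refs.~\onlinecite{bcv,vbb} and proved by Zamparo~\cite{zamparo}, who also showed that typical samples with finite mean spacing diffuse normally.

Here we determine the long-time behavior of the quantum model. We borrow the single-gap picture from the classical work. The new task is to find which gaps a coherent wave can reach, and what it does inside them.

Subsection~\ref{model} defines the model and Subsec.~\ref{results} states the results. Subsections~\ref{conf} and~\ref{decay} give the localization estimates, Subsec.~\ref{gap} solves the motion in one long gap, and Subsec.~\ref{aver} completes the proofs. Section~\ref{conc} compares the results with earlier work.

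\section{Model system and Results}

\subsection{Model}
\label{model}

With the hopping energy and $\hbar$ set to one, the Hamiltonian of the infinite chain is
\begin{equation}
(H\psi)_x=\varepsilon_x\psi_x-\psi_{x-1}-\psi_{x+1}.
\end{equation}
Here $\varepsilon_x=\varepsilon\ne0$ at the impurities $\dots<x_{-1}<x_0\le0<x_1<\dots$, and $\varepsilon_x=0$ at host sites. We call $\ell_j=x_j-x_{j-1}$ the \emph{gaps}, and put
\begin{equation}
P(\ell)=\ell^{-\alpha}/\zeta(\alpha),\qquad \ell=1,2,\dots,\quad\alpha>1 .
\end{equation}
In the \emph{pinned} ensemble $x_0=0$ and all gaps are independent with law $P$. In the translation-invariant or \emph{stationary} ensemble, defined for $\alpha>2$,
\begin{equation}
\pr(x_0=-d_-,\,x_1=d_+)=(d_-+d_+)^{-\alpha}/\zeta(\alpha-1),\qquad d_-\ge0,\ d_+\ge1,
\label{stat}
\end{equation}
and the other gaps are drawn independently from $P$. Ensemble averages are denoted by $\mathbb E$.

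The initial state $\psi$ is nonrandom and normalized, with $|\psi_x|\le Ce^{-c|x|}$. This includes the Gaussian packets of Ref.~\onlinecite{wells}. The letters $C,c$ stand for positive constants that may change from line to line. We write $\psi(t)=e^{-iHt}\psi$, $\langle f\rangle_t=\sum_xf(x)|\psi_x(t)|^2$ and $\hat\psi(k)=\sum_xe^{-ikx}\psi_x$. The spectral measure of $H$ in the state $\psi$ is $\mu$, and $\bar\mu=\av\mu$. In the host band, $E=-2\cos k$ and the speed is $v(E)=\sqrt{4-E^2}$.

For a solution of $Hu=zu$, the vector $U_x=(u_x,u_{x-1})^{\sf T}$ is carried to $U_{x+1}$ by
\begin{equation}
A=\begin{pmatrix}-z&-1\\1&0\end{pmatrix}\quad\text{or}\quad
B=\begin{pmatrix}\varepsilon-z&-1\\1&0\end{pmatrix},
\end{equation}
according as $x$ is a host or an impurity site. Let $T(x,x';z)$ carry $U_x$ to $U_{x'}$. Then $T_{j,j'}(z)=T(x_j,x_{j'};z)$ is a product of one factor $M_\ell=A^{\ell-1}B$ per gap. We abbreviate $T_n=T_{0,n}$. For $|E|<2$ the Lyapunov exponent \emph{per impurity} is $\gamma(E)=\lim_n n^{-1}\av\ln\|T_n(E)\|$.

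\subsection{Variances and wave fronts}
\label{results}

Individual samples show no power-law spreading.

\begin{theorem}
\label{t1}
Let $q>0$ and $\nu>\max\{1,1/(\alpha-1)\}$. In either ensemble, $\langle|x|^q\rangle_t=O(\ln^{q\nu}t)$ with probability one. Also $\av\langle|x|^q\rangle_t=O(\ln^{q+2}t)$ if $q\le\alpha-2$ (stationary) or $q\le\alpha-1$ (pinned).
\end{theorem}

For all larger $q$ we obtain exact asymptotics. Let $F_\lambda(y)=\operatorname{dist}(y,2\lambda\mathbb Z)$. Thus $F_\lambda(y+v\tau)$ is the position at time $\tau$ of a classical particle that starts at $y$ with velocity $v$, between walls at $0$ and $\lambda$. Below, $f$ is any continuous function with $|f(y)|\le C|y|^q$.

\begin{theorem}
\label{t2}
In the stationary ensemble, for $q>\alpha-2$,
\begin{equation}
\lim_{t\to\infty}t^{\alpha-2}\,\av\langle f(x/t)\rangle_t=\frac1{\zeta(\alpha-1)}\int_{-\pi}^{\pi}\frac{dk}{2\pi}|\hat\psi(k)|^2\int_0^\infty\frac{d\lambda}{\lambda^\alpha}\int_0^\lambda dy\,f\big(F_\lambda(y+2\sin k)-y\big).
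\label{main2}
\end{equation}
\end{theorem}

\begin{theorem}
\label{t3}
In the pinned ensemble, for $q>\alpha-1$,
\begin{equation}
\lim_{t\to\infty}\frac{t^{\alpha-1}}{\ln t}\,\av\langle f(x/t)\rangle_t=\frac1{\zeta(\alpha)}\int_{(-2,2)}\frac{\bar\mu(dE)}{2\gamma(E)}\int_0^\infty\frac{d\lambda}{\lambda^\alpha}\sum_\pm f\big(\pm F_\lambda(v(E))\big).
\label{main3}
\end{equation}
The function $\gamma$ is bounded away from zero on $(-2,2)$.
\end{theorem}

The picture behind Eq.~(\ref{main3}) is the familiar estimate that a localized state needs a time $e^{2\gamma n}$ to leak through $n$ impurities. By time $t$ it can therefore empty into any of the first $\ln t/2\gamma$ gaps on either side, if that gap has a length of order $t$.

Taking $f(y)=|y|^q$ gives moments proportional to $t^{q+2-\alpha}$ and $t^{q+1-\alpha}\ln t$. For $q=2$ the integrals over $\lambda$ can be evaluated from the Fourier series
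\begin{equation*}
\int_0^\lambda\![F_\lambda(y+v)-y]^2dy=\frac{16\lambda^3}{\pi^4}\sum_{m=1,3,\dots}\frac{1-\cos(m\pi v/\lambda)}{m^4},\qquad
F_\lambda(v)^2=\frac{4\lambda^2}{\pi^2}\sum_{m\ge1}(-1)^{m+1}\frac{1-\cos(m\pi v/\lambda)}{m^2},
\end{equation*}
and from $\int_0^\infty u^{-1-p}(1-\cos u)\,du=\pi/[2\Gamma(1+p)\sin(\pi p/2)]$, valid for $0<p<2$. In the stationary ensemble with $2<\alpha<4$ we find
\begin{equation}
\frac{\av\langle x^2\rangle_t}{t^{4-\alpha}}\longrightarrow\frac{8\pi^{1-\alpha}(1-2^{-\alpha})\,\zeta(\alpha)}{\zeta(\alpha-1)\,\Gamma(5-\alpha)\,|\sin(\pi\alpha/2)|}\int_{-\pi}^\pi\frac{dk}{2\pi}|\hat\psi(k)|^2\,|2\sin k|^{4-\alpha}.
\label{var2}
\end{equation}
In the pinned ensemble with $1<\alpha<3$,
\begin{equation}
\frac{\av\langle x^2\rangle_t}{t^{3-\alpha}\ln t}\longrightarrow\frac{2\pi^{2-\alpha}(1-2^{2-\alpha})\,\zeta(\alpha-1)}{\zeta(\alpha)\,\Gamma(4-\alpha)\,|\cos(\pi\alpha/2)|}\int_{(-2,2)}\frac{v(E)^{3-\alpha}}{\gamma(E)}\,\bar\mu(dE).
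\label{var3}
\end{equation}
Termwise integration gives the prefactor in Eq.~(\ref{var3}) for $2<\alpha<3$. Analyticity in $\alpha$ of the $\lambda$ integral extends it to $1<\alpha<3$, with $(1-2^{2-\alpha})\zeta(\alpha-1)=\ln2$ at $\alpha=2$. For a symmetric $\psi$ these second moments are the variances of the averaged packet.

Since $f$ is arbitrary, the theorems also give the averaged wave fronts on the scale $|x|\sim t$. The limiting weight at $|x|/t>w$ is proportional to $w^{2-\alpha}$ (stationary) or $w^{1-\alpha}$ (pinned) as $w\to0$. To see this, put $\lambda=w\lambda'$ and note that $F_\lambda/\lambda$ becomes equidistributed on $[0,1]$.

\subsection{Confinement of the packet}
\label{conf}

We first show that the packet crosses only $O(\ln t)$ impurities in time $t$. The method of unitary representations goes back to Furstenberg~\cite{furst}. It was applied to binary alloys in Refs.~\onlinecite{svw,bourgain}, and the latter also exploits the energy-independent shears
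\begin{equation}
S_+=BA^{-1}=\begin{pmatrix}1&\varepsilon\\0&1\end{pmatrix},\qquad S_-=A^{-1}B=\begin{pmatrix}1&0\\-\varepsilon&1\end{pmatrix}.
\end{equation}
Its advantage here is that no moment of $P$ is needed.

\begin{lemma}
\label{l1}
Let $m=\lceil2/|\varepsilon|\rceil$ and $c_0=P(2)/(450m^2)$. For $n$ independent gaps with law $P$ and every complex $z$, $\av\|T_n(z)\|^{-2}\le e^{-c_0n}$. Hence $\gamma(E)\ge c_0/2$.
\end{lemma}

\emph{Proof.} The group $SL(2,\mathbb C)$ acts unitarily on $L^2(\mathbb C^2)$ by $(\mathcal U_Gh)(w)=h(G^{-1}w)$. Put $Q=\sum_\ell P(\ell)\,\mathcal U_{M_\ell}$, so that $Q^n=\av\mathcal U_{T_n}$. Fix a normalized $h\ge0$ and let $\Delta(G)=\|\mathcal U_Gh-h\|$. Then $\Delta(G^{-1})=\Delta(G)$ and $\Delta(GG')\le\Delta(G)+\Delta(G')$. Since $B=M_1$ and $A=M_2M_1^{-1}$, we have $\Delta(S_\pm)\le3\Delta_*$, where $\Delta_*=\max\{\Delta(M_1),\Delta(M_2)\}$.

Suppose that $\Omega=\{|w_1|<|w_2|\}$ carries at least half the weight of $h^2$. The shear $S_+$ translates $w_1/w_2$ by $\varepsilon$, so $\Omega$, $S_+^m\Omega$ and $S_+^{-m}\Omega$ are disjoint. One of the last two has weight at most $1/4$, whence $\Delta(S_+^m)\ge2^{-1/2}-2^{-1}>1/5$. If $\Omega$ carries less than half, argue in the same way with its complement and $S_-$. In both cases $\Delta_*\ge1/(15m)$, and
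\begin{equation*}
1-\langle h,Qh\rangle=\tfrac12\sum_\ell P(\ell)\Delta(M_\ell)^2\ge c_0 .
\end{equation*}
As $|\langle h,Qh\rangle|\le\langle|h|,Q|h|\rangle$, we get $|\langle h,Qh\rangle|\le1-c_0$ for every unit vector $h$. Berger's power inequality~\cite{pearcy} states that such a bound implies $|\langle h,Q^nh\rangle|\le(1-c_0)^n$. For $h=\pi^{-1}e^{-|w|^2/2}$, a Gaussian integral gives $\langle h,\mathcal U_Gh\rangle=4(\|G\|+\|G\|^{-1})^{-2}\ge\|G\|^{-2}$. This proves the first claim, and Jensen's inequality gives the second. $\square$

We turn this into a dynamical bound, following the strategy of Damanik and Tcheremchantsev~\cite{dt}. Let $z$ be at distance at least $\eta\in(0,1]$ from $\Sigma=[-2-|\varepsilon|,2+|\varepsilon|]$. Let $u^\pm$ be the solutions that are square summable at $\pm\infty$, normalized so that the Green function is $u^-_xu^+_{x'}$ for $x\le x'$. Their Wronskian has modulus one and the Green function is bounded by $1/\eta$, so $\|U^-_x\|\,\|U^+_{x'}\|\le C/\eta$ for $x\le x'$. Since $\|U^-_X\|\,\|U^+_X\|\ge1$,
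\begin{equation}
\|U^+_{X'}\|/\|U^+_X\|\le C/\eta\qquad(X\le X').
\label{rough}
\end{equation}
Expansion in the basis $U^\pm$ gives $\|T(X,X';z)\|\le\|U^+_X\|\,\|U^-_{X'}\|+\|U^-_X\|\,\|U^+_{X'}\|$. The product of $\|T(X,X';z)\|$ with the ratio in Eq.~(\ref{rough}) is therefore at most $C/\eta^2$. Moreover, if $H_X$ is the restriction of $H$ to $x\ge X$, then $(H_X-z)u^+=u^+_{X-1}\delta_X$, so
\begin{equation}
\sum_{x\ge X}|u^+_x|^2\le\eta^{-2}\|U^+_X\|^2 .
\label{tail}
\end{equation}
Now let $\chi$ be supported in $x<X$, with $\|\chi\|\le1$. Then $u=(H-z)^{-1}\chi$ is proportional to $u^+$ on $x\ge X-1$, and $\|U_X\|\le1/\eta$. Together these facts give
\begin{equation}
\sum_{x\ge X'}|u_x|^2\le C\eta^{-8}\,\|T(X,X';z)\|^{-2}.
\label{res}
\end{equation}

\begin{lemma}
\label{l2}
Let $W_n^+(t)=\sup_{0\le t'\le t}\sum_{x\ge x_n}|\psi_x(t')|^2$, and define $W_n^-$ likewise with $x\le x_{-n}$. In either ensemble, $\av W^\pm_n(t)\le Ct^8e^{-cn}$ for $t\ge1$. The bound for one side holds whatever the arrangement of impurities on the other.
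\end{lemma}

\emph{Proof.} Let $p=\lceil n/2\rceil$, and let $\chi$ be the restriction of $\psi$ to $x<x_p$. Since $x_p\ge p$, we have $\|\psi-\chi\|\le Ce^{-cn}$. Write $e^{-iHt'}\chi$ as a Cauchy integral of the resolvent along the curve at distance $1/t$ from $\Sigma$, on which $|e^{-izt'}|\le e$. The Cauchy--Schwarz inequality and Eq.~(\ref{res}) give $W_n^+\le Ct^8\oint\|T_{p,n}(z)\|^{-2}|dz|+Ce^{-cn}$. Now apply Lemma~\ref{l1}. The left side is symmetric. $\square$

\emph{Proof of Theorem~\ref{t1}.} The anti-Hermitian part of $e^{\pm x/t}He^{\mp x/t}$ has norm $2\sinh(1/t)$. For large $t$ and every impurity arrangement, therefore,
\begin{equation}
\langle e^{2|x|/t}\rangle_t\le C .
\label{cone}
\end{equation}
Put $D=x_N-x_{-N}$ and $W=W_N^++W_N^-$. Splitting the sum over $x$ at $x_{\pm N}$, and using Eq.~(\ref{cone}) and Cauchy--Schwarz, we get
\begin{equation}
\langle|x/t|^q\rangle_t\le C\min(1,D/t)^q+CW^{1/2}.
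\label{master}
\end{equation}
From now on $N=\lceil K\ln t\rceil$, where $K>1/c_0$ is so large that $\av W\le Ct^{-2q-2\alpha}$.

By the Borel--Cantelli lemma, almost surely $W\le t^{-2q}$ for all large $t$ of the form $2^m$. The supremum in $W$ covers the intermediate times. Also $(x_n-x_{-n})^{1/\nu}\le\sum_{-n<j\le n}\ell_j^{1/\nu}=O(n)$ by the law of large numbers, so
\begin{equation}
x_n-x_{-n}=O(n^\nu)\quad\text{almost surely.}
\label{poly}
\end{equation}
This proves the first claim. For the stated range of $q$, every gap obeys $\av\min(\ell_j,t)^q\le C\ln t$. Hence $\av\min(D,t)^q\le CN^{q+1}\ln t$, which proves the second. $\square$

\subsection{Decay rates and total reflection}
\label{decay}

The amplitude in Theorem~\ref{t3} requires the exact decay rate of the eigenstates. Call the half chain $x\ge x_0$ \emph{regular} at $E\in(-2,2)$ if $x_n=O(n^\nu)$ and
\begin{equation}
\ln\|T_n(E)\|=\gamma(E)n+o(n),\qquad\ln\|T_{j,j'}(E)\|\le\gamma(E)(j'-j)+o(n),
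\label{reg}
\end{equation}
uniformly in $0\le j\le j'\le n$. Removing finitely many initial gaps does not affect regularity. Left half chains are treated by reflection.

\begin{lemma}
\label{l3}
In the pinned ensemble:

(i) For fixed $E\in(-2,2)$, both half chains are almost surely regular at $E$.

(ii) Almost surely, $\pm2$ are not eigenvalues and the spectrum in $(-2,2)$ is pure point. At each eigenvalue $E$ in this interval both half chains are regular, and the eigenvector obeys $\sum_{x>x_n}|\phi_x|^2\le e^{-2\gamma(E)n+o(n)}$.
\end{lemma}

The proof adapts to unbounded gaps the large-deviation approach of Jitomirskaya and Zhu~\cite{jz} and of Macera and Sodin~\cite{ms}. It uses the following inequality for $G_1,G_2\in SL(2,\mathbb C)$:
\begin{equation}
\|G_2G_1\|\,\|G_1w\|\le\|G_2\|\,\|w\|+\|G_1\|\,\|G_2G_1w\| .
\label{three}
\end{equation}
To check it, choose unit vectors $e,e'$ with $|\det(G_2G_1e,e')|=\|G_2G_1\|$, and expand $G_1w$ in the basis $G_1e$, $G_2^{-1}e'$ by Cramer's rule.

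\emph{Proof.} On compact subsets of $(-2,2)$ all powers of $A$, and hence all $M_\ell$, are uniformly bounded. The group generated by the $M_\ell$ contains $S_\pm$, so it is noncompact and preserves no finite set of directions. Under these conditions Furstenberg's theorem~\cite{furst,bl} states that $n^{-1}\ln\|T_n\|\to\gamma$ almost surely, and that $n^{-1}\av\ln\|T_nw\|\to\gamma$ uniformly over real unit vectors $w$.

Fix $E_0$, write $\gamma_0=\gamma(E_0)$, and take $0<\delta<c_0/10$. By continuity at fixed length, there are an integer $m$ and a closed neighborhood $I$ of $E_0$ such that, for $E\in I$ and all unit $w$,
\begin{equation*}
(\gamma_0-\delta)m\le\av\ln\|T_m(E)w\|\le\av\ln\|T_m(E)\|\le(\gamma_0+\delta)m .
\end{equation*}
In particular $|\gamma-\gamma_0|\le\delta$ on $I$. Cut the chain into blocks of $m$ gaps. The increments of $\ln\|T_{km}w\|$ are bounded, with conditional means at least $(\gamma_0-\delta)m$. Azuma's inequality gives
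\begin{equation}
\sup_{E\in I}\pr\big(\|T_n(E)\|\le e^{(\gamma_0-2\delta)n}\big)\le Ce^{-cn}.
\label{ld}
\end{equation}
The logarithms of the block norms are independent, identically distributed, bounded elements of $C(I)$. The strong law of large numbers holds in this separable Banach space~\cite{lt}. Hence, almost surely and uniformly in $E\in I$ and $-n\le j\le j'\le n$,
\begin{equation}
\ln\|T_{j,j'}(E)\|\le(\gamma_0+\delta)(j'-j)+o(n).
\label{up}
\end{equation}
For each $\delta$, countably many intervals $I$ cover $(-2,2)$. Letting $\delta\to0$ along a sequence gives the upper bound in Eq.~(\ref{reg}) for all $E$ at once, and (i) follows.

For (ii), let $\mathcal B_{j,j'}$ be the set of $E\in I$ at which the Hilbert--Schmidt norm of $T_{j,j'}(E)$ is at most $e^{(\gamma_0-2\delta)(j'-j)}$. The square of this norm is a polynomial of degree $2(x_{j'}-x_j)$. So $\mathcal B_{j,j'}$ is a union of closed intervals with at most $2(x_{j'}-x_j)+2$ endpoints in all. Put $p=\lceil\delta j\rceil$. The sets $\mathcal B_{-p,p}$ and $\mathcal B_{p,2j-p}$ are independent, and if they meet, one contains an endpoint of the other. By Eq.~(\ref{ld}), the probability that they meet while each has fewer than $j^{\nu+1}$ endpoints is at most $Cj^{\nu+1}e^{-c\delta j}$. By Eq.~(\ref{poly}) and Borel--Cantelli, they are almost surely disjoint for all large $j$.

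Let $u\ne0$ be a polynomially bounded solution at $E\in I$. If $E\notin\mathcal B_{j-h,j+h}$, with $j\ge0$, then Eqs.~(\ref{poly}), (\ref{three}) and~(\ref{up}) give
\begin{equation}
\|U_{x_j}\|\le e^{-(\gamma_0-5\delta)h+o(j+h)} .
\label{mid}
\end{equation}
Since $U_0\ne0$, the case $j=0$ forces $E\in\mathcal B_{-p,p}$ for all large $p$. Thus $E\notin\mathcal B_{p,2j-p}$ for large $j$, and Eq.~(\ref{mid}) applies with $h=j-p$. Letting $\delta\to0$ gives $\|U_{x_j}\|\le e^{-\gamma(E)j+o(j)}$. The same bound holds inside the next gap, because the powers of $A$ are bounded. The missing lower bound in Eq.~(\ref{reg}) follows from $\|T_j\|=\|T_j^{-1}\|\ge\|U_0\|/\|U_{x_j}\|$. The left half is symmetric. By Shnol's theorem~\cite{cl}, the spectral measures are carried by energies that have a polynomially bounded solution. We have shown that all such energies in $(-2,2)$ are eigenvalues.

Finally let $E=\pm2$. Let $\omega(w)$ be the probability that the solution with $U_0$ in the direction $w$ is square summable on the right. A sample has at most one such direction, so $\sum_w\omega(w)\le1$. Also $\omega(w)=\sum_\ell P(\ell)\,\omega(M_\ell w)$. If $\omega$ were not identically zero, its maximizers would form a finite set invariant under every $M_\ell$, which is impossible. The direction required on the left is independent of the right half chain, so $E$ is almost surely not an eigenvalue. $\square$

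In what follows $\sigma>0$ is fixed, $\eta=\sigma/2t$ and $z=E+i\eta$.

\begin{lemma}
\label{l4}
Let a half chain be regular at $E_*$, let $\gamma=\gamma(E_*)$, and let $0<b<1$. The following bounds hold uniformly for $|E-E_*|\le t^{-b}$. If $x_0\le x\le x'\le x_n$ with $n=O(\ln t)$, and $[x,x')$ contains $p$ impurities, then
\begin{equation}
\|T(x,x';z)\|\le t^{o(1)}e^{\gamma p},\qquad\|T(x,x';z)-T(x,x';E_*)\|\le t^{-b+o(1)}e^{\gamma p}.
\label{pert}
\end{equation}
Moreover,
\begin{equation}
\sum_{x\ge x_0}|u^+_x|^2\le t^{o(1)}\|U^+_{x_0}\|^2 .
\label{dwell}
\end{equation}
\end{lemma}

\emph{Proof.} Regularity gives $\|T(x,x';E_*)\|\le\Lambda e^{\gamma p}$ for all such intervals, with $\Lambda=t^{o(1)}$. Expanding the product in powers of $z-E_*$ bounds the difference in Eq.~(\ref{pert}) by
\begin{equation*}
\Lambda e^{\gamma p}\big[(1+\Lambda|z-E_*|)^{x_n-x_0}-1\big].
\end{equation*}
Since $x_n-x_0=t^{o(1)}$, Eq.~(\ref{pert}) follows.

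Now take $n=2n'$ with $n'=\lceil2\gamma^{-1}\ln t\rceil$. Equations~(\ref{reg}) and~(\ref{pert}) give $\|T_n(z)\|\ge t^{-o(1)}e^{\gamma n}$. If $[x_0,x)$ contains $p\le n'$ impurities, Eqs.~(\ref{three}) and~(\ref{rough}) yield
\begin{equation*}
\|U^+_x\|\le t^{o(1)}\big[e^{-\gamma p}+t\,e^{-\gamma(n-p)}\big]\|U^+_{x_0}\| .
\end{equation*}
This bounds the $t^{o(1)}$ terms with $x<x_{n'}$ in Eq.~(\ref{dwell}). It also gives $\|U^+_{x_{n'}}\|\le t^{-1+o(1)}\|U^+_{x_0}\|$, so Eq.~(\ref{tail}) bounds the rest. $\square$

It follows that a regular half chain reflects totally. Write $z=-\xi-\xi^{-1}$ with $|\xi|<1$. On compact subsets of the band, $\xi=\exp[ik-\eta/v+O(\eta^2)]$ with $0<k<\pi$. Let the half chain start at $X$ and be preceded by host sites. There we may write $u^+_{X-y}=\xi^{-y}+r\xi^y$ for $y\ge0$, which defines the reflection amplitude
\begin{equation}
r=\frac{\mathsf m\,\xi^{-1}-1}{1-\mathsf m\,\xi},\qquad\mathsf m=\frac{u^+_X}{u^+_{X-1}}=\langle\delta_X,(H_X-z)^{-1}\delta_X\rangle .
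\label{refl}
\end{equation}
Multiplying the equation for $u^+$ by its conjugate and summing gives the current identity
\begin{equation}
\eta\sum_{x\ge X}|u^+_x|^2=\operatorname{Im}\big(\bar u^+_{X-1}u^+_X\big).
\label{current}
\end{equation}
Its right side equals $(1-|r|^2)\sin k+O(\eta)(1+|r|^2)$. Thus $|r|\le1+O(\eta)$ always, and $|r|\to1$ uniformly under the conditions of Lemma~\ref{l4}.

\subsection{Motion in a single long gap}
\label{gap}

\begin{lemma}
\label{l5}
Let $f$ be continuous and polynomially bounded, and let $\lambda>0$.

(a) In the stationary ensemble, condition on $x_0=-d_-$ and $x_1=d_+$, where $d_-/t\to y\in(0,\lambda)$ and $d_+/t\to\lambda-y$. Then
\begin{equation}
\av\langle f(x/t)\rangle_t\to\int_{-\pi}^\pi\frac{dk}{2\pi}|\hat\psi(k)|^2f\big(F_\lambda(y+2\sin k)-y\big).
\end{equation}

(b) In the pinned ensemble, condition on $\ell_{n+1}=\ell$, where $\ell/t\to\lambda$ and $n/\ln t\to s>0$. Put $J_s=\{E\in(-2,2):2s\gamma(E)<1\}$. For all $s$ outside a countable set, which does not depend on $\lambda$,
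\begin{equation}
\av\langle f(x/t)\rangle_t\to\int_{J_s}\bar\mu(dE)\,f\big(F_\lambda(v(E))\big)+[1-\bar\mu(J_s)]\,f(0).
\end{equation}
\end{lemma}

\emph{Reduction to the resolvent.} By Eq.~(\ref{cone}) we may take $f$ bounded and Lipschitz. Both sides are then norm-continuous in $\psi$, uniformly in $t$. By passing to a sequence of truncations we may take $\psi$ of finite support. Denote the Hamiltonian of the conditioned chain by $\tilde H$.

Since $\|[\tilde H,f(x/t)]\|\le C/t$, the functions $\tau\mapsto\av\langle f(x/t)\rangle_{\tau t}$ are uniformly bounded and equicontinuous. By the Arzel\`a--Ascoli theorem and uniqueness of Laplace transforms, it suffices to show that their Laplace transforms converge, for each $\sigma>0$, to those of the claimed limits with the velocity multiplied by $\tau$. With $u=(\tilde H-z)^{-1}\psi$, Parseval's identity gives
\begin{equation}
\int_0^\infty\sigma e^{-\sigma\tau}|\psi_x(\tau t)|^2d\tau=\int\Pi(dE,x),\qquad\Pi(dE,x)=\frac\eta\pi\,|u_x|^2\,dE .
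\end{equation}
So we need the limiting law of $x/t$ under the probability measure $\Pi$. It must be the law of the classical position at an exponential random time of rate $\sigma$.

In a long gap $u$ is a combination of $\xi^x$ and $\xi^{-x}$. Their cross term in $|u_x|^2$ oscillates as $e^{2ix\arg\xi}$. Summation by parts shows that its sum against $f(x/t)$ is $O(1)$ times the squared amplitudes, while the diagonal terms carry weight of order $t$. We may therefore drop it, uniformly on compact subsets of the band.

\emph{Proof of (a).} Fix the two outer half chains, with reflection amplitudes $r_\pm$. By Lemma~\ref{l3}(i) and Fubini's theorem, they are almost surely regular at almost every $E\in(-2,2)$. The function $\mathsf m$ in Eq.~(\ref{refl}) has boundary values almost everywhere. Thus $r_\pm$ converge for almost every $E$ to numbers of modulus one, boundedly on compact subsets of the band.

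To the right and left of the support of $\psi$, the resolvent of the pure chain produces the waves $g_\pm\xi^{\pm x}$, where
\begin{equation*}
g_\pm=\frac{\sum_x\xi^{\mp x}\psi_x}{\xi^{-1}-\xi},\qquad|g_\pm|^2\to\frac{|\hat\psi(\pm k)|^2}{v^2}.
\end{equation*}
In the same parts of the central gap, $u_x=a_\pm(\xi^{\pm x}+\rho_\pm\xi^{\mp x})$ with $\rho_\pm=r_\pm\xi^{2d_\pm}$. The difference between $u$ and the pure-chain solution solves the free equation throughout the gap. Hence $a_\pm=g_\pm+\rho_\mp a_\mp$, that is,
\begin{equation}
a_+=(g_++\rho_-g_-)\sum_{m\ge0}(\rho_+\rho_-)^m .
\end{equation}
The series converges uniformly, since $|\rho_+\rho_-|\le e^{-\sigma\lambda/v}+o(1)$. Its terms carry the phases $e^{2ikd}$, with $d=m(d_++d_-)$ or $m(d_++d_-)+d_-$. The differences between these integers diverge with $t$, and all remaining factors converge boundedly almost everywhere. By the Riemann--Lebesgue lemma, only the diagonal terms of $|a_+|^2$ survive the integration over $dE=v\,dk$. On compact subsets of the band, the limit of $\Pi$ at $w=x/t\in(0,\lambda-y)$ is therefore
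\begin{equation}
\frac{dk}{2\pi}\,\frac{|\hat\psi(k)|^2+e^{-2\sigma y/v}|\hat\psi(-k)|^2}{1-e^{-2\sigma\lambda/v}}\Big[e^{-\sigma w/v}+e^{-\sigma(2\lambda-2y-w)/v}\Big]\frac{\sigma\,dw}{v},
\end{equation}
with the mirror expression for $-y<w<0$.

This is the required classical law. A particle launched to the right passes $w$ after path lengths $w+2m\lambda$ and $2\lambda-2y-w+2m\lambda$. One launched to the left needs an extra length $2y$. Integrated over $0<k<\pi$, this law has total weight one, so all other energies and positions have vanishing weight. Averaging over the half chains finishes the proof. $\square$

\emph{Proof of (b).} Draw a pinned sample, with Hamiltonian $H$ and spectral measure $\mu$. Form $\tilde H$ by keeping the sites $x\le x_n$, inserting the gap $\ell$, and attaching an independent half chain at $x_n+\ell$. This produces the conditioned ensemble. By Lemma~\ref{l3}, almost surely both halves of $H$ and the attached half chain are regular at each of the countably many eigenvalues of $H$ in $(-2,2)$. We exclude the countably many $s$ for which $\bar\mu\{E:2s\gamma(E)=1\}>0$. Then almost surely no eigenvalue of positive weight has $2s\gamma=1$.

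By Lemma~\ref{l2} and Eq.~(\ref{poly}), the average weight of $\Pi$ at $x<-\sqrt t$ tends to zero. Also $x_n=t^{o(1)}$. Any weight at $x\le x_n+2\sqrt t$ thus contributes $f(0)$ in the limit. We now fix the sample and examine the energies in turn.

\emph{Step 1: energy windows.} The energy marginal of $\Pi$ is the spectral measure of $\tilde H$ in the state $\psi$, convolved with a Lorentzian of width $\eta$. It converges weakly to $\mu$, because $\tilde H\to H$ strongly.

Let $E_*\in(-2,2)$ be an eigenvalue of $H$, necessarily simple, with normalized eigenvector $\phi$. Write $\gamma$ and $v$ for their values at $E_*$, and choose $0<b<\min(1,s\gamma)$. Lemma~\ref{l3} gives $\|(\tilde H-E_*)\phi\|\le t^{-s\gamma+o(1)}$. The spectral projection $\mathcal P$ of $\tilde H$ on $|E-E_*|\le t^{-b}/2$ therefore satisfies $\mathcal P\phi\to\phi$, and
\begin{equation*}
\|\mathcal P\psi\|^2\ge|\langle\mathcal P\phi,\psi\rangle|^2\to\mu(\{E_*\}).
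\end{equation*}
Since $\eta\ll t^{-b}$, the weight that $\Pi$ gives to the window $|E-E_*|\le t^{-b}$ has lower limit at least $\mu(\{E_*\})$. Weak convergence supplies the opposite bound, so this weight tends to $\mu(\{E_*\})$.

\emph{Step 2: the gap and the region beyond it.} The estimates in Steps 2 and 3 are uniform in the window. Let $Z_1$, $Z_2$ and $Z_3$ be the sums of $|u_x|^2$ over $x<x_n$, over $x_n\le x<x_n+\ell$, and over $x\ge x_n+\ell$. In the gap,
\begin{equation*}
u_{x_n+y}=a\,(\xi^y+r\xi^{2\ell-y}),\qquad0\le y\le\ell ,
\end{equation*}
where $a$ depends on $z$. Regularity of the attached half chain gives $|r|\to1$ and $Z_3\le t^{o(1)}|a|^2$. Hence
\begin{equation}
\sum_{x\in\text{gap}}f(x/t)|u_x|^2=t|a|^2\left\{\int_0^\lambda f(w)\big[e^{-\sigma w/v}+e^{-\sigma(2\lambda-w)/v}\big]dw+o(1)\right\}.
\label{shape}
\end{equation}
The weight in square brackets, once normalized, is the law of $F_\lambda(v\tau)$ at an exponential time $\tau$. Taking $f=1$ shows that $ct|a|^2\le Z_2\le Ct|a|^2$.

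\emph{Step 3: the region before the gap.} We claim that
\begin{equation}
t^{2s\gamma-o(1)}|a|^2\le Z_1\le t^{2s\gamma+o(1)}|a|^2+t^{o(1)} .
\label{z1}
\end{equation}
Fix $m$ such that $\psi$ is supported in $(x_{-m},x_m)$. We have $\|U_{x_n}\|\le C|a|$. By Eq.~(\ref{pert}), $\|U_x\|\le t^{s\gamma+o(1)}|a|$ on the $t^{o(1)}$ sites between $x_m$ and $x_n$. On the fixed interval $[x_{-m},x_m]$, the equation $(\tilde H-z)u=\psi$ gives $\|U_x\|\le C(\|U_{x_m}\|+1)$. The sites $x\le x_{-m}$ are controlled by Eq.~(\ref{dwell}) for the left half chain. This proves the upper bound.

For the lower bound, Eq.~(\ref{current}) at $X=x_n$ gives
\begin{equation*}
|\det(\operatorname{Re}U_{x_n},\operatorname{Im}U_{x_n})|=\eta(Z_2+Z_3)\ge c|a|^2 .
\end{equation*}
Together with $\|U_{x_n}\|\le C|a|$, this implies $\|GU_{x_n}\|\ge c|a|\,\|G\|$ for every \emph{real} matrix $G$. Take $G=T_{m,n}(E_*)^{-1}$, whose norm is $t^{s\gamma+o(1)}$. Inversion in $SL(2,\mathbb C)$ preserves norms of differences, so Eq.~(\ref{pert}) gives $\|T_{m,n}(z)^{-1}-G\|\le t^{s\gamma-b+o(1)}$. Hence $\|U_{x_m}\|\ge t^{s\gamma-o(1)}|a|$, which proves Eq.~(\ref{z1}).

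The last term in Eq.~(\ref{z1}) contributes at most $\eta\,t^{-b+o(1)}\to0$ to $\Pi$. If $2s\gamma<1$, then $Z_2$ dominates, and the weight $\mu(\{E_*\})$ is spread over the gap according to Eq.~(\ref{shape}). If $2s\gamma>1$, then $Z_1$ dominates, and this weight stays at $x<x_n$.

\emph{Step 4: other energies.} For $2+\delta<|E|<1/\delta$, the spectral radius of $A$ is at least $1+c$. Apply Eq.~(\ref{res}) to the first $\lceil\sqrt t\,\rceil$ host sites of the gap. The weight of these energies beyond those sites is at most $Ct^7e^{-c\sqrt t}$, so they contribute $f(0)$. By Lemma~\ref{l3} and weak convergence, this energy range with small $\delta$, together with finitely many windows, carries a limiting weight arbitrarily close to one. Adding the contributions and averaging proves (b). $\square$

\subsection{Configurational averages}
\label{aver}

Put $Y=\langle f(x/t)\rangle_t$. It is uniformly bounded by Eq.~(\ref{cone}), and it obeys the bound in Eq.~(\ref{master}), whose last term has average $O(t^{-q-\alpha})$. Fix $\delta>0$ and call a gap \emph{long} if it exceeds $\delta t$.

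\emph{Proof of Theorem~\ref{t2}.} Let $\ell'$ be the largest of the gaps in $[x_{-N},x_N]$ other than $\ell_1$. Then $D\le\ell_1+2N\ell'$. For $\alpha-2<p<\min(q,\alpha-1)$,
\begin{equation*}
\av\min(1,2N\ell'/t)^q\le(2N/t)^p\,\av(\ell')^p\le CN^{p+1}t^{-p}=o(t^{2-\alpha}).
\end{equation*}
By Eq.~(\ref{stat}), $\av[(\ell_1/t)^q;\,\ell_1\le\delta t]\le C\delta^{q+2-\alpha}t^{2-\alpha}$. Samples in which $\ell_1$ is not long thus contribute $O(\delta^{q+2-\alpha})+o(1)$ to $t^{\alpha-2}\av Y$.

For the other samples, write the sum over $d_\pm$ with the weights (\ref{stat}) as an integral over $\lambda=(d_++d_-)/t$ and $y=d_-/t$. Lemma~\ref{l5}(a) and dominated convergence give Eq.~(\ref{main2}) with the integral restricted to $\lambda>\delta$. Now let $\delta\to0$. $\square$

\emph{Proof of Theorem~\ref{t3}.} Let $\ell'\ge\ell''$ be the two largest of the $2N$ gaps in $[x_{-N},x_N]$. Then $D\le\ell'+2N\ell''$ and $\pr(\ell''>R)\le CN^2R^{2-2\alpha}$. For $\alpha-1<p<\min(q,2\alpha-2)$,
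\begin{equation*}
\av\min(1,2N\ell''/t)^q\le CN^{p+2}t^{-p}=o(t^{1-\alpha}).
\end{equation*}
Also $\av[(\ell'/t)^q;\,\ell'\le\delta t]\le CN\delta^{q+1-\alpha}t^{1-\alpha}$. These bounds control the samples with no long gap. The expected number of pairs of long gaps is $O(N^2t^{2-2\alpha})$ at fixed $\delta$. Therefore
\begin{equation}
\av Y=\sum_{j=-N+1}^N\ \sum_{\ell>\delta t}P(\ell)\,\av[Y\mid\ell_j=\ell]+\big[O(\delta^{q+1-\alpha})+o(1)\big]\,t^{1-\alpha}\ln t .
\end{equation}
Write the sums with $j\ge1$ as integrals, by setting $j=\lceil s\ln t\rceil$ and $\ell=\lceil\lambda t\rceil$, and divide by $t^{1-\alpha}\ln t$. Since $f(0)=0$, Lemma~\ref{l5}(b) and dominated convergence give the limit
\begin{equation*}
\frac1{\zeta(\alpha)}\int_0^Kds\int_\delta^\infty\frac{d\lambda}{\lambda^\alpha}\int_{J_s}\bar\mu(dE)\,f\big(F_\lambda(v(E))\big).
\end{equation*}
Because $K>1/c_0\ge1/2\gamma(E)$, the $s$ integral produces the factor $1/2\gamma(E)$. The gaps with $j\le0$ give the mirror term. Letting $\delta\to0$ yields Eq.~(\ref{main3}). $\square$

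\section{Discussion and Conclusions}
\label{conc}

Anomalous diffusion in the fractal binary model persists to infinite times in the infinite chain, but only in the ensemble average. It is produced by the rare samples in which a gap of length comparable to $t$ is within reach of the packet. Lemma~\ref{l1} excludes transparent energies of the kind found in the random dimer model~\cite{dwp}.

In the stationary ensemble the averaged motion is superdiffusive for $2<\alpha<3$ and subdiffusive for $3<\alpha<4$. Its amplitude does not depend on $\varepsilon$, since any nonzero disorder eventually reflects totally. For example, at $\alpha=3$ an electron released from a single site has $\av\langle x^2\rangle_t/t\to168\,\zeta(3)/\pi^5\approx0.66$. The exponent $4-\alpha$ is that of the classical lower bound~\cite{bfk}. In the classical gas, however, ordinary diffusion hides this term for $\alpha>3$.

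In the pinned ensemble the quantum and classical laws differ even in the exponent. For $\alpha>2$ the classical particle explores of order $\sqrt t$ gaps, which gives a variance of order $t^{7/2-\alpha}$ when $\alpha<5/2$~\cite{bcv,zamparo}. The wave reaches only $\ln t/\gamma(E)$ gaps.

The fits $2\beta=1.82$, $1.30$ and $1.04$ of Ref.~\onlinecite{wells} were obtained on finite chains with a truncated gap distribution. They lie between the pinned exponents $3/2$, $1$, $1/2$ and the exponents $2$, $2$, $3/2$ for a start infinitely far from a pinned impurity. (For $\alpha\le2$ such a start sees a pure chain, by the renewal theorem.) At $\alpha=3.5$, where saturation was reported, the stationary average grows as $t^{1/2}$. The central gap then exceeds $10^3$ sites with probability about $1.6\times10^{-5}$, so a few thousand samples are unlikely to reveal the late-time growth.

We have not shown that the logarithmic bounds of Theorem~\ref{t1} are sharp, nor obtained rates of convergence in Theorems~\ref{t2} and~\ref{t3}. The biased chain of Ref.~\onlinecite{wells} is also left open.

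\begin{thebibliography}{99}
\bibitem{monte} A. F. G. Monte \emph{et al.}, Phys. Lett. A \textbf{268}, 430 (2000).
\bibitem{wells} P. R. Wells Jr., J. d'Albuquerque e Castro, and S. L. A. de Queiroz, Phys. Rev. B \textbf{78}, 035102 (2008).
\bibitem{fg} F. Falceto and V. A. Gopar, EPL \textbf{92}, 57014 (2010).
\bibitem{zlw} S. S. Zakeri, S. Lepri, and D. S. Wiersma, \emph{Localization in one-dimensional chains with L\'evy-type disorder}, arXiv:1412.2042.
\bibitem{sep} R. Sepehrinia, \emph{Localization in a one-dimensional alloy with an arbitrary distribution of spacing between impurities: Application to L\'evy glass}, arXiv:2210.01377.
\bibitem{cms} M. Cranston, S. Molchanov, and N. Squartini, \emph{Heavy tails and one-dimensional localization}, arXiv:1511.01394.
\bibitem{hurtado} O. Hurtado, J. Spectr. Theory \textbf{16}, 645 (2026).
\bibitem{dwp} D. H. Dunlap, H.-L. Wu, and P. W. Phillips, Phys. Rev. Lett. \textbf{65}, 88 (1990).
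\bibitem{jss} S. Jitomirskaya, H. Schulz-Baldes, and G. Stolz, Commun. Math. Phys. \textbf{233}, 27 (2003); S. Jitomirskaya and H. Schulz-Baldes, \emph{ibid.} \textbf{273}, 601 (2007).
\bibitem{nx} F. Nakano and X. Xia, \emph{Exact transport exponents for random mosaic operators}, arXiv:2611.32132.
\bibitem{bfk} E. Barkai, V. Fleurov, and J. Klafter, Phys. Rev. E \textbf{61}, 1164 (2000).
\bibitem{bcv} R. Burioni, L. Caniparoli, and A. Vezzani, Phys. Rev. E \textbf{81}, 060101(R) (2010).
\bibitem{vbb} A. Vezzani, E. Barkai, and R. Burioni, Phys. Rev. E \textbf{100}, 012108 (2019).
\bibitem{zamparo} M. Zamparo, \emph{Large fluctuations and transport properties of the L\'evy-Lorentz gas}, arXiv:2010.09083.
\bibitem{furst} H. Furstenberg, Trans. Amer. Math. Soc. \textbf{108}, 377 (1963).
\bibitem{svw} C. Shubin, R. Vakilian, and T. Wolff, Geom. Funct. Anal. \textbf{8}, 932 (1998).
\bibitem{bourgain} J. Bourgain, \emph{An application of group expansion to the Anderson-Bernoulli model}, arXiv:1307.6867.
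\bibitem{pearcy} C. Pearcy, Michigan Math. J. \textbf{13}, 289 (1966).
\bibitem{dt} D. Damanik and S. Tcheremchantsev, J. Amer. Math. Soc. \textbf{20}, 799 (2007); J. Funct. Anal. \textbf{255}, 2872 (2008).
\bibitem{jz} S. Jitomirskaya and X. Zhu, Commun. Math. Phys. \textbf{370}, 311 (2019).
\bibitem{ms} D. Macera and S. Sodin, \emph{Anderson localisation for quasi-one-dimensional random operators} (2022).
\bibitem{bl} P. Bougerol and J. Lacroix, \emph{Products of Random Matrices with Applications to Schr\"odinger Operators} (Birkh\"auser, Boston, 1985), Part A, Chaps. II and III.
\bibitem{lt} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces} (Springer, Berlin, 1991), Chap. 7.
\bibitem{cl} R. Carmona and J. Lacroix, \emph{Spectral Theory of Random Schr\"odinger Operators} (Birkh\"auser, Boston, 1990).
\end{thebibliography}

\end{document}
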